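# Gorenstein polymatroids: classification and enumeration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lasoń and Michałek classified the matroids whose base polytope or independence polytope is Gorenstein. We classify all discrete polymatroids with these properties, which is the generality in which Herzog and Hibi raised the problem. We also determine the size of the classification. Up to translation there are $2^{(1/(4\delta)+o(1))n^2}$ Gorenstein base polytopes of index $\delta$ in $\mathbb R^n$, and there are $2^{(1/16+o(1))n^2}$ Gorenstein matroids on $n$ elements. Answering a question of Lasoń and Michałek, we show that a connected matroid of rank $r\ge2$ with Gorenstein base polytope has at most $r(r+1)$ elements. This bound is sharp.

## 1. Introduction

Let $E$ be a set of $n\ge2$ elements, and write $x(A)=\sum_{i\in A}x_i$. A *base polytope* is a polytope
$$B(f)=\{x\in\mathbb R^E: x(E)=f(E),\ x(A)\le f(A)\text{ for all }A\subseteq E\},$$
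where $f:2^E\to\mathbb Z$ is submodular and $f(\emptyset)=0$. Up to lattice translation, these are the convex hulls of the sets of bases of discrete polymatroids. Matroid base polytopes are those contained in $[0,1]^E$. We call $B(f)$ *connected* if it has dimension $n-1$.

A lattice polytope $P$ is *$\delta$-Gorenstein* if $\delta P$ contains a lattice point at lattice distance one from every facet. Base polytopes are normal, so the base ring of a discrete polymatroid is Gorenstein exactly when its base polytope is $\delta$-Gorenstein for some $\delta\ge1$. If $\dim P>0$, then $\delta$ is the codegree of $P$, so $\delta\le\dim P+1$.

### Previous results

Herzog and Hibi [HH1] classified the Gorenstein base rings of *generic* discrete polymatroids, and remarked that a complete classification seems quite difficult. Other special classes are treated in [DH, Ş, Lu]. For independence polytopes there is a numerical criterion [HH1, Theorem 7.3], and the reflexive case $\delta=1$ is the subject of [HH2].

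For matroids, the graphic case was settled in [HLMMV] and the general case by Lasoń and Michałek [LM]. Their answer uses three kinds of set families, together with blow-ups and contractions of ears. They list the connected examples of ranks 2 and 3, and ask whether there is such a finite classification in every fixed rank [LM, §7].

To my knowledge, the problem for general polymatroids and the question on fixed rank have remained open, and no asymptotic count was known even for matroids.

### New results

A *crossing family* on $E$ is a family $\mathcal G$ of nonempty proper subsets such that
$$A,B\in\mathcal G,\quad A\cap B\ne\emptyset,\quad A\cup B\ne E\quad\Longrightarrow\quad A\cap B,\ A\cup B\in\mathcal G.$$
It is *separating* if, for every ordered pair $i\neq j$, some member contains $i$ but not $j$. An *intersecting family* is a family of nonempty sets that contains $A\cap B$ and $A\cup B$ whenever two of its members $A,B$ meet.

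Let $\mathcal G$ be a separating crossing family. Let $d_j$ be the number of maximal sets among the members avoiding $j$, and $d_j^*$ the number of minimal sets among the members containing $j$. Put
$$\operatorname{ind}\mathcal G=\gcd\big(\{d(E)\}\cup\{d(A)+1:A\in\mathcal G\}\big).$$

Each facet of a connected base polytope $P=B(f)$ is given by $x(A)=f(A)$ for a unique set $A$. Let $\mathcal G(P)$ be the family of these *facet sets*.

**Theorem 1 (classification).** Let $\delta\ge1$. The map $P\mapsto\mathcal G(P)$ is a bijection from connected $\delta$-Gorenstein base polytopes in $\mathbb R^E$, up to lattice translation, onto separating crossing families $\mathcal G$ with $\delta\mid\operatorname{ind}\mathcal G$. Its inverse is
$$P(\mathcal G,\delta)=\Big\{x: x(E)=\frac{d(E)}\delta,\quad x(A)\le\frac{d(A)+1}\delta\ \text{ for } A\in\mathcal G\Big\}.$$
An arbitrary base polytope is $\delta$-Gorenstein if and only if it is a product of points and translates of such polytopes.

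**Corollary 2.**

(a) The base polytopes of connected matroids on $E$ that are $\delta$-Gorenstein are exactly the polytopes $P(\mathcal G,\delta)$ of Theorem 1 with $d_j+d_j^*=\delta$ for all $j$.

(b) The full-dimensional $\delta$-Gorenstein independence polytopes of discrete polymatroids on a set $V$ are exactly
$$\{x\in\mathbb R^V_{\ge0}: x(F)\le(|F|+1)/\delta\ \text{ for }F\in\mathcal F\},$$
where $\mathcal F$ is an intersecting family covering $V$ and $|F|\equiv-1\pmod\delta$ for all $F\in\mathcal F$. The family $\mathcal F$ is unique.

Thus both cases treated in [LM] are instances of one bijection, with no blow-ups, no ears, and no separate case $\delta=2$.

**Theorem 3 (enumeration).**

(a) For fixed $\delta\ge1$, the number of $\delta$-Gorenstein base polytopes in $\mathbb R^n$, up to translation, is $2^{n^2/(4\delta)+O(n^{1.9})}$.

(b) The number of matroids on $n$ elements with Gorenstein base polytope is $2^{n^2/16+O(n^{1.9})}$. The same estimate holds for the independence polytope.

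**Theorem 4 (fixed rank).** Let $M$ be a connected matroid of rank $r\ge2$ on $n$ elements whose base polytope is $\delta$-Gorenstein. Then $\delta\le r+1$ and $n\le r(r+1)$. Equality $n=r(r+1)$ holds exactly for the $(r+1)$-element circuit with each element replaced by $r$ parallel elements, which has $\delta=r+1$. The number of isomorphism classes of connected matroids of rank $r$ with Gorenstein base polytope is $2^{r^2/4+O(r^{1.9})}$.

Section 6 gives a further application to nearly Gorenstein rings.

The uncrossing argument in Lemma 5(a) is that of [LM], and the converse direction of Theorem 1 rests on a theorem of Fujishige. Most of the work goes into the upper bounds of Theorem 3. Describing a crossing family by the posets of its sublattices is a standard idea, used in Gabow's representation of quadratic size [G]. The new step is to show that almost all the information in these posets fits into one triangle-free graph.

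## 2. Standard facts

We write $A-B$ for set difference. Facts (F1)–(F3) are standard; see [F, S].

**(F1)** We have $f(A)=\max\{x(A):x\in B(f)\}$. A *separator* of $f$ is a set $S$ with $f(S)+f(E-S)=f(E)$. The minimal nonempty separators are the *components* of $f$, and they partition $E$. The function $f$ is the direct sum of its restrictions to the components, and $B(f)$ is the corresponding product. Its dimension is $n$ minus the number of components. We call $f$ connected if it has one component.

The face $x(A)=f(A)$ is $B(f|A)\times B(f/A)$, where $(f/A)(X)=f(A\cup X)-f(A)$. So for connected $f$, a nonempty proper set $A$ is a facet set if and only if $f|A$ and $f/A$ are both connected.

**(F2)** (Fujishige [F, Theorem 2.5].) Let $\mathcal G$ be a crossing family and $b_0\in\mathbb Z$. Let $b:\mathcal G\to\mathbb Z$ satisfy $b(A)+b(B)\ge b(A\cap B)+b(A\cup B)$ whenever $A\cap B\neq\emptyset$ and $A\cup B\ne E$. If the polyhedron $\{x:x(E)=b_0,\ x(A)\le b(A)\text{ for }A\in\mathcal G\}$ is nonempty and bounded, then it is a base polytope.

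**(F3)** Minkowski sums of base polytopes, and lattice polytopes that are Minkowski summands of base polytopes, are base polytopes. If $R$ and $S$ are base polytopes, then $(R+S)\cap\mathbb Z^E=(R\cap\mathbb Z^E)+(S\cap\mathbb Z^E)$.

**(F4)** (Erdős, Kleitman and Rothschild [EKR].) There are $2^{N^2/4+O(N)}$ triangle-free graphs on $N$ labelled vertices.

## 3. The classification

For $\emptyset\ne A\subsetneq E$, the functional $x(A)$ is primitive on the lattice $\{x\in\mathbb Z^E:x(E)=0\}$, because it takes the value 1 on some $e_i-e_j$. So the lattice distance to a facet is the slack in its inequality.

**Lemma 5.** Let $c:2^E\to\mathbb Z$ be submodular, with $c(\emptyset)=c(E)=0$ and $c(A)\ge1$ for all other $A$.

(a) The sets with $c(A)=1$ form a crossing family, and each is a facet set of $B(c)$.

(b) Suppose that $c=1$ on all facet sets. If $\emptyset\ne X\subsetneq E$ and $c|X$ is connected, then $E-K$ is a facet set for every component $K$ of $c/X$, and $c(X)$ is the number of these components.

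*Proof.* The hypotheses imply that $c$ is connected.

(a) Let $c(A)=c(B)=1$, with $A\cap B\ne\emptyset$ and $A\cup B\ne E$. Then $2\le c(A\cap B)+c(A\cup B)\le2$, so both terms equal 1.

If $c|A$ were disconnected, we would have $c(A)=c(A_1)+c(A_2)\ge2$ for a nontrivial partition $A=A_1\sqcup A_2$. If $c/A$ were disconnected, we would have $c(A)=c(A\cup K_1)+c(A\cup K_2)\ge2$ for a nontrivial partition $E-A=K_1\sqcup K_2$. So $A$ is a facet set.

(b) The function $c/(E-K)=(c/X)|K$ is connected. Suppose that $c|(E-K)$ is not. The set $X$ lies in one of its components, so it has a nonempty separator $S$ disjoint from $X$:
$$c(S)+c(E-K-S)=c(E-K).$$
Since $K$ is a separator of $c/X$,
$$c(E-S)-c(E-K-S)=(c/X)(K)=c(E)-c(E-K).$$
Adding gives $c(S)+c(E-S)=0$, a contradiction. Hence $E-K$ is a facet set, and $(c/X)(K)=-1$. The sum of these values over all components is $(c/X)(E-X)=-c(X)$. ∎

Call $w\in\mathbb Z^E$ a *$\delta$-weight* for $\mathcal G$ if, modulo $\delta$, we have $w(E)\equiv0$ and $w(A)\equiv-1$ for all $A\in\mathcal G$. Put
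$$Q_{\mathcal G}=\{x:x(E)=0,\ x(A)\le1\text{ for }A\in\mathcal G\}.$$

**Proof of Theorem 1.** In a separating crossing family, the maximal members avoiding $j$ partition $E-j$. This has two consequences.

- Every $\delta$-weight satisfies $w_j\equiv-w(E-j)\equiv d_j$. So a $\delta$-weight exists if and only if $d$ is one, that is, if and only if $\delta\mid\operatorname{ind}\mathcal G$.
- On $Q_{\mathcal G}$ we have $x_j\ge-d_j$ for every $j$. So $Q_{\mathcal G}$ is bounded.

Let $P=B(f)$ be connected and $\delta$-Gorenstein, with distinguished point $w\in\delta P$. Put $c(A)=\delta f(A)-w(A)$. The origin lies in the relative interior of $B(c)=\delta P-w$, so Lemma 5 applies. All facet sets have $c=1$. Hence $\mathcal G=\mathcal G(P)$ equals $\{A:c(A)=1\}$ and is a crossing family.

The family is separating, since otherwise some $e_i-e_j$ would be a recession direction of $P$. The vector $w$ is a $\delta$-weight, and $P=(Q_{\mathcal G}+w)/\delta$. As $w\equiv d\pmod\delta$, the polytope $P$ is a lattice translate of $(Q_{\mathcal G}+d)/\delta=P(\mathcal G,\delta)$.

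Conversely, let $\mathcal G$ be a separating crossing family with $\delta\mid\operatorname{ind}\mathcal G$. The function $b(A)=(d(A)+1)/\delta$ is integral on $\mathcal G$ and satisfies the inequalities in (F2) with equality. The polyhedron $P(\mathcal G,\delta)$ is bounded, and $d/\delta$ satisfies its equation and strictly satisfies all its inequalities. So it is a connected base polytope $B(f)$, and its facet sets belong to $\mathcal G$. The point $d$ shows that it is $\delta$-Gorenstein. For $A\in\mathcal G$, the function $c=\delta f-d$ satisfies $1\le c(A)\le1$, so $A$ is a facet set by Lemma 5(a).

The last assertion follows from (F1), since a product is $\delta$-Gorenstein exactly when all its factors of positive dimension are. ∎

**Proof of Corollary 2.** (a) Write $Q_{\mathcal G}=B(c)$. The complements of the minimal members containing $j$ partition $E-j$ into $d_j^*$ parts. Summing the inequalities of these members gives $x_j\le d_j^*$ on $Q_{\mathcal G}$. By Lemma 5(b), each of the $c(\{j\})$ components of $c/\{j\}$ lies in one of the parts, so $c(\{j\})\ge d_j^*$. Hence $\max x_j=d_j^*$ on $Q_{\mathcal G}$. Applying this to the family of complements gives $\min x_j=-d_j$.

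So the range of $x_j$ on $P(\mathcal G,\delta)$ is exactly $[0,(d_j+d_j^*)/\delta]$. A connected base polytope comes from a matroid exactly when all these ranges are $[0,1]$.

(b) Put $E=V\sqcup\{0\}$ and $x_0=-x(V)$. This identifies a full-dimensional independence polytope with rank function $\rho$ with a connected base polytope $B(f)$, where $f=\rho$ on subsets of $V$ and $f=0$ on sets containing $0$. Its family of facet sets has the form $\mathcal F\cup\{E-i:i\in V\}$ with $\mathcal F\subseteq2^V$.

A family of this form is crossing and separating exactly when $\mathcal F$ is intersecting and covers $V$. Any $\delta$-weight is congruent to the vector with $w_i=1$ on $V$ and $w_0=-|V|$. This vector is a $\delta$-weight exactly when $|F|\equiv-1$ for all $F\in\mathcal F$.

In that case, the projection of the base polytope $(Q_{\mathcal G}+w)/\delta$ to $\mathbb R^V$ is the polytope in the statement. It is down-closed in the nonnegative orthant. So its submodular function is monotone on $2^V$, and it is an independence polytope. Now apply Theorem 1. ∎

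## 4. Enumeration

The upper bounds follow from this proposition, in which the implied constants are absolute.

**Proposition 6.** Fix $\delta\ge1$ and $w\in\mathbb Z^E$.

(i) At most $2^{n^2/(4\delta)+O(n^{1.9})}$ separating crossing families have $\delta$-weight $w$.

(ii) If at most one coordinate of $w$ is divisible by $\delta$, then at most $2^{n^2/16+O(n^{1.9})}$ crossing families, separating or not, have $\delta$-weight $w$.

Throughout §§4.1–4.4, $\mathcal G$ is a crossing family with $\delta$-weight $w$. "Dually" means that we pass to the family of complements, which has $\delta$-weight $-w$.

### 4.1 Few generators

**Lemma 7.** There are at most $6n$ members of $\mathcal G$ such that $\mathcal G$ is the smallest crossing family containing them.

*Proof.* Fix $e\in E$. The members avoiding $e$ form an intersecting family on $E-e$, and so do the complements of the members containing $e$. It therefore suffices to show that an intersecting family $\mathcal F$ on a nonempty set $V$ is generated, as an intersecting family, by at most $3|V|-2$ members.

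We use induction on $|V|$. The claim is clear if $\mathcal F\subseteq\{V\}$. Otherwise, let $M$ be maximal among the members other than $V$, and put $X=V-M$. By induction, at most $3|V|-4$ sets generate all the members contained in $M$ or in $X$.

Any other member $A$ meets both $M$ and $X$, so $A\cup M=V$ by maximality. Thus $A=X\cup H$ with $H=A\cap M\in\mathcal F$. The family of these sets $H$ is closed under unions and nonempty intersections, because any two sets $X\cup H$ meet. Its minimal elements $H_1,\dots,H_q$ are therefore pairwise disjoint.

Add the generators $X\cup H_1$ and $X\cup H_2$, as far as they exist. For $i\ge3$, the sets $H_1\cup H_i$ and $H_2\cup H_i$ are members contained in $M$, and
$$X\cup H_i=\big((X\cup H_1)\cup(H_1\cup H_i)\big)\cap\big((X\cup H_2)\cup(H_2\cup H_i)\big).$$
Finally, $X\cup H=(X\cup H_i)\cup H$ for any $H_i\subseteq H$. ∎

### 4.2 Comparing two sublattices

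For $s\ne t$, the family $\mathcal G_{st}=\{A\in\mathcal G:s\in A,\ t\notin A\}$ is closed under union and intersection. By a *lattice* we mean a nonempty family $\Lambda=\mathcal G_{st}$.

By Birkhoff's theorem, the difference between the largest and smallest members of $\Lambda$ is partitioned into partially ordered *blocks*. The members of $\Lambda$ are obtained by adding an order ideal of blocks to the smallest member. Each block $X$ is a difference of two nested members, so $w(X)\equiv0\pmod\delta$.

Let $D(X)$ be the smallest member of $\Lambda$ containing $X$. Let $U(X)$ be the complement of the largest member of $\Lambda$ disjoint from $X$. Then $U(X)\cap D(Y)$ is the union of the blocks $Z$ with $X\le Z\le Y$. Duality reverses the order and exchanges $D$ and $U$. For a second lattice $\Lambda'$ we write $D'$ and $U'$.

Two applications of the crossing axiom give:
$$A\subseteq B\text{ in }\Lambda,\quad C\in\mathcal G,\quad C\cap A\ne\emptyset,\quad C\cup B\ne E\quad\Longrightarrow\quad A\cup(C\cap B)\in\Lambda.\tag{1}$$
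A set *splits* $X$ if it meets $X$ without containing it.

**Lemma 8.** The blocks of $\Lambda$ that are split by some member of $\Lambda'$ can be covered by two chains.

*Proof.* By Dilworth's theorem, it suffices to exclude three pairwise incomparable blocks $X_1,X_2,X_3$, with $X_i$ split by $C_i\in\Lambda'$. Put $A=\bigcup_i(D(X_i)-X_i)$. This set misses all the $X_i$, and its union with any collection of them belongs to $\Lambda$.

Let $\{i,j,k\}=\{1,2,3\}$, and let $C\in\mathcal G$ split $X_i$. If $C$ meets $X_j$, then it contains $X_k$. Otherwise (1), applied to $A\cup X_j\subseteq A\cup X_j\cup X_i$, would give a member of $\Lambda$ splitting $X_i$. By symmetry, $C$ either contains both $X_j$ and $X_k$ or misses both.

Two of the $C_i$, say $C_1$ and $C_2$, satisfy the same alternative. Then $C_1\cap C_2$ or $C_1\cup C_2$ is a member of $\Lambda'$ that splits both $X_1$ and $X_2$. This contradicts the preceding paragraph. ∎

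Say that $\Lambda$ and $\Lambda'$ *agree below* a common block $Y$ if
$$D(Y)\cap D'(Y)\ne Y\quad\text{and}\quad D(Y)\cup D'(Y)\ne E.$$
Define *agree above* in the same way, using $U$ and $U'$.

**Lemma 9.** Let $Y$ range over the common blocks below which $\Lambda$ and $\Lambda'$ do not agree. The sets $D(Y)-Y$ can be covered by three chains under inclusion.

*Proof.* The common blocks with $D(Y)\cup D'(Y)=E$ form a chain in $\Lambda$. Indeed, two incomparable ones would satisfy $Y_1\subseteq D'(Y_2)$ and $Y_2\subseteq D'(Y_1)$, which is impossible for distinct blocks of $\Lambda'$.

By Dilworth's theorem, it remains to exclude three common blocks with $D(Y_i)\cap D'(Y_i)=Y_i$ for which the sets $A_i=D(Y_i)-Y_i$ are pairwise incomparable. Such blocks are pairwise incomparable in $\Lambda$. Number them so that $Y_3$ is maximal among them in $\Lambda'$. Then both
$$B=D(Y_1)\cup D(Y_2)\quad\text{and}\quad W=D'(Y_1)\cup D'(Y_2)$$
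miss $Y_3$, so $B\cup W\neq E$.

By (1), $D(Y_1)\cup(W\cap B)$ belongs to $\Lambda$. It contains $Y_2$, hence $A_2$. Pick $z\in A_2-A_1$. Then $z\notin D(Y_1)$, so $z\in W$. Since $A_2$ misses $D'(Y_2)$, we get $z\in D'(Y_1)$.

Now (1) gives $A_2\cup(D'(Y_1)\cap B)\in\Lambda$. This set contains $Y_1$, hence $A_1$. Since $A_1$ misses $D'(Y_1)$, we get $A_1\subseteq A_2$, a contradiction. ∎

**Lemma 10.** Let $Y$ have at least two lower covers in the block poset of $\Lambda$. If $K\in\mathcal G$ and $Y\subsetneq K\subseteq D(Y)$, then $K$ contains every lower cover of $Y$.

*Proof.* Suppose that a lower cover $X$ is not contained in $K$. The set $A=D(Y)-(X\cup Y)$ belongs to $\Lambda$. If $K$ met $A$, then $K\cup A\in\Lambda$ would contain $Y$ but not $X$. So $K\subseteq X\cup Y$. A second lower cover $X'$ is then not contained in $K$ either, so also $K\subseteq X'\cup Y$. Hence $K=Y$, a contradiction. ∎

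### 4.3 One graph for many lattices

Fix a list $\mathcal L$ of lattices in $\mathcal G$. Call a block of a listed lattice *solid* if no member of any listed lattice splits it. Two solid blocks that meet are equal. Indeed, neither is split by the lattice of the other, so each is contained in the other.

Call a cover relation $X\lessdot Y$ in $\Lambda\in\mathcal L$ *regular* if the following hold.

- **(R1)** $X$ and $Y$ are solid.
- **(R2)** $Y$ has another lower cover, and $X$ has another upper cover.
- **(R3)** $\Lambda$ agrees below $Y$ with every listed lattice having $Y$ as a block. It agrees above $X$ with every listed lattice having $X$ as a block.
- **(R4)** $U(X)\cup D(Y)\ne E$.

Let $H$ be the simple graph on the solid blocks in which two blocks are adjacent if they form a regular cover in some listed lattice.

**Lemma 11.**

(a) Adjacent vertices of $H$ are comparable in every listed lattice having both as blocks.

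(b) $H$ is triangle-free.

(c) If $\mathcal G$ is separating, then every edge of $H$ has an endpoint of cardinality at least $\delta$.

*Proof.* Let $X\lessdot Y$ be regular in $\Lambda$, and let $\Lambda'\in\mathcal L$. If $Y$ is a block of $\Lambda'$, then by (R3) the set $D(Y)\cap D'(Y)$ is a member of $\mathcal G$ properly containing $Y$. Lemma 10 and the dual argument give
$$X\subseteq D'(Y)\ \text{ if }Y\text{ is a block of }\Lambda',\qquad Y\subseteq U'(X)\ \text{ if }X\text{ is a block of }\Lambda'.\tag{2}$$
This proves (a).

(b) Suppose there is a triangle, and orient each of its edges by a regular cover that produces it. Every oriented triangle contains a directed path of length two. So we may name the vertices so that $X\lessdot Y$ and $Y\lessdot Z$ are regular covers, possibly in different lattices. Let $\Lambda'$ produce the third edge. By (2), $Y\subseteq U'(X)\cap D'(Z)$. But this intersection is $X\cup Z$ if $X\lessdot Z$ in $\Lambda'$, and is empty if $Z\lessdot X$. Both are impossible, because distinct solid blocks are disjoint.

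(c) Let $X\lessdot Y$ be regular in $\Lambda$, and suppose $|X|,|Y|<\delta$. The maximal members of $\mathcal G$ contained in $Y$ are pairwise disjoint. If they covered $Y$, their number would be a positive multiple of $\delta$, because $w(Y)\equiv0$. So some $i\in Y$ lies in no member contained in $Y$. Dually, some $j\in X$ lies in no subset of $X$ whose complement is a member. Choose $C\in\mathcal G$ with $i\in C$ and $j\notin C$.

Suppose $C\cup D(Y)\ne E$. Then $K=C\cap D(Y)$ is a member containing $i$, so it meets $D(Y)-Y$. Therefore $K\cup(D(Y)-Y)$ belongs to $\Lambda$. This set contains $i$, hence all of $Y$, so $Y\subsetneq K$. Lemma 10 now gives $j\in X\subseteq K\subseteq C$, which is false.

Thus $C\cup D(Y)=E$. Dually, $(E-C)\cup U(X)=E$, that is, $C\subseteq U(X)$. Together these contradict (R4). ∎

### 4.4 Proof of Proposition 6

We encode $\mathcal G$ by a graph $H$ and a record of $O(n^{1.9})$ bits.

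Take at most $6n$ generators as in Lemma 7. Record explicitly every generator $A$ with $\min(|A|,|E-A|)\le n^{4/5}$. This takes $O(n^{9/5}\log n)$ bits.

A sample of $\lceil n^{1/5}\ln(13n)\rceil$ independent uniform elements misses a given set of size greater than $n^{4/5}$ with probability at most $1/(13n)$. So some set $R$ of size $O(n^{1/5}\log n)$ meets every remaining generator and its complement. Let $\mathcal L$ consist of the nonempty families $\mathcal G_{st}$ with $s,t\in R$. Its size is $\ell=O(n^{2/5}\log^2n)$. The listed lattices and the recorded generators together generate $\mathcal G$.

For each $\Lambda\in\mathcal L$, record its smallest member, its blocks in the order of a linear extension, and which blocks are solid. This takes $O(n\log n)$ bits per lattice and determines the vertex set of $H$.

Next we record order relations of $\Lambda$ that include all its irregular covers. A nested collection of subsets of $E$, indexed by some of the blocks, can be recorded in $O(n\log n)$ bits.

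- *Covers failing (R1).* By Lemma 8, the blocks that are not solid lie in $2\ell$ chains. Record $D(Z)$ and $U(Z)$ for all these blocks $Z$.
- *Covers failing (R2).* There are at most $2n$ of these. List them.
- *Covers failing (R3).* Record $D(Y)-Y$ whenever some listed lattice fails to agree with $\Lambda$ below $Y$, and do the same dually. By Lemma 9, this requires at most $6\ell$ nested collections.
- *Covers failing (R4).* Since $U(X)\cap D(Y)=X\cup Y$, such a cover satisfies $D(Y)-Y=E-(U(X)-X)$. Conversely, this equation implies $X<Y$. Record which of the at most $2n$ sets $D(Z)-Z$ and $E-(U(Z)-Z)$ coincide. This is a partition of at most $2n$ labels.

Over all listed lattices, this takes $O(\ell^2n\log n)=O(n^{9/5}\log^5n)$ bits.

The record and $H$ determine each $\Lambda\in\mathcal L$. Take the recorded relations, together with the edges of $H$ between blocks of $\Lambda$, oriented by the recorded linear extension. By Lemma 11(a), all these relations hold in $\Lambda$. They include all its covers, so their transitive closure is the block order. Hence the record and $H$ determine $\mathcal G$.

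It remains to count the possible graphs $H$ on a given set of pairwise disjoint blocks.

In case (ii), all blocks but at most one have at least two elements. So $H$ has at most $(n+1)/2$ vertices, and (F4) gives at most $2^{n^2/16+O(n)}$ possibilities.

In case (i), let there be $p$ small blocks, of cardinality less than $\delta$, and $q$ other blocks. Then $p+\delta q\le n$, and no two small blocks are adjacent.

If $p\le q$, then $p+q\le2n/(\delta+1)$. So $(p+q)^2/4\le n^2/(\delta+1)^2\le n^2/(4\delta)$, and (F4) gives the required bound.

If $p>q$, apply (F4) to the $q$ large blocks together with $q$ of the small ones. Each remaining small block has at most $2^q$ possible neighbourhoods. This gives at most $2^{q^2+q(p-q)+O(n)}=2^{pq+O(n)}$ graphs, and $pq\le n^2/(4\delta)$. ∎

### 4.5 Proof of Theorem 3

*Upper bounds.* There are at most $n^n$ partitions into components, and the functions $n^2$ and $n^{1.9}$ are superadditive. So it suffices to count connected base polytopes. For (a), apply Theorem 1 and sum Proposition 6(i) over the $\delta^n$ residue classes of weights.

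For a connected matroid, the distinguished point $w$ of the dilated base polytope satisfies $0<w_i<\delta\le n$ for all $i$. Sum Proposition 6(ii) over the $2^{O(n\log n)}$ choices of $(\delta,w)$.

For the independence polytope of a matroid, delete the loops and use the proof of Corollary 2(b). Unless the polytope is a point, we have $2\le\delta\le n+1$, and the weight equals 1 outside the added element. So Proposition 6(ii) applies again.

*Lower bounds.* Partition $E$ into nonempty sets $S,T,X_1,\dots,X_p,Y_1,\dots,Y_q$. Each of the $2^{pq}$ sets $\Gamma$ of relations $X_i<Y_j$ defines a poset. Let $\Lambda_\Gamma$ consist of the unions of $S$ with its order ideals. These are distinct crossing families. Adding singletons or complements of singletons preserves the crossing axiom.

For (a), take $|S|=|T|=2\delta-1$, $|X_i|=1$, $|Y_j|=\delta$ and $q=\lfloor n/(2\delta)\rfloor$. Add to $\Lambda_\Gamma$ the sets $\{a\}$ for $a\in T\cup\bigcup_jY_j$, and the sets $E-b$ for $b\in S$. The added sets separate $a$ from $b$ unless $a\in S\cup\bigcup_iX_i$ and $b\notin S$. In that case the member $S\cup\{a\}$ separates them.

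A $\delta$-weight is given by $1$ on $S$, by $0$ on the $X_i$, and by $-1$ elsewhere. No added set contains $S$, so the families remain distinct. Theorem 1 gives $2^{pq}=2^{n^2/(4\delta)-O(n)}$ polytopes.

For (b), let $n=2r$; for odd $n$, add a loop afterwards. Take $|S|=|T|=1$, $|X_i|=|Y_j|=2$, and $p+q=r-1$ with $|p-q|\le1$. Add all singletons and all their complements. Every member has odd cardinality, and $d_j=d_j^*=1$. By Corollary 2(a) with $\delta=2$, we obtain
$$2^{\lfloor(r-1)^2/4\rfloor}\ \text{ connected matroids of rank }r\text{ on }2r\text{ labelled elements}\tag{3}$$
with Gorenstein base polytope.

If we add only the singletons, we get intersecting families of odd sets covering $E$. By Corollary 2(b), they give equally many $2$-Gorenstein independence polytopes. These lie in the unit cube, so they come from matroids. ∎

## 5. Matroids of fixed rank

**Lemma 12.** Let $N$ be a simple connected matroid of rank at least 2 and corank $\nu$. Let $k_x$ be the number of components of $N/x$. Then $\sum_x(k_x-1)\le\nu-1$.

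*Proof.* We use induction on the number of elements. If all $k_x=1$, the claim holds because $\nu\ge1$.

Otherwise some $N/x$ is disconnected. Then $N$ is the parallel connection at $x$ of two smaller connected restrictions $N_1,N_2$, each with at least two elements [O, §7.1]. They are simple, so they have rank at least 2. Their coranks satisfy $\nu_1+\nu_2=\nu$, and $N/x=N_1/x\oplus N_2/x$.

For $y\ne x$ in $N_1$, the matroid $N/y$ is the parallel connection of $N_1/y$ and $N_2$, and $x$ is not a loop of $N_1/y$. So $N/y$ has as many components as $N_1/y$. The same holds with $N_1$ and $N_2$ exchanged. Hence the sum is at most $(\nu_1-1)+(\nu_2-1)+1=\nu-1$. ∎

**Proof of Theorem 4.** Let $w$ be the distinguished point of the dilated base polytope. Then $0<w_i<\delta$ and $w(E)=\delta r$. In particular $\delta\ge2$ and $n\le\delta r$.

Let $M$ have $m=r+\nu$ parallel classes. Its simplification $N$ is connected and has corank $\nu\ge1$. For a parallel class $X$, the matroids $M/X$ and $N/X$ have the same number $k_X$ of components. Apply Lemma 5(b) to $c=\delta\operatorname{rk}_M-w$, whose restrictions and contractions have the same components as those of $M$. It gives
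$$\delta-w(X)=k_X.$$
Summing over the classes and using Lemma 12, we get $\delta\nu=\sum_Xk_X\le m+\nu-1$. Equivalently,
$$(\delta-2)\nu\le r-1.\tag{4}$$
Hence $\delta\le r+1$ and $n\le r(r+1)$.

If $n=r(r+1)$, then $\delta=r+1$ and all $w_i=1$. By (4), $\nu=1$. So $N$ is a circuit, all $k_X=1$, and $|X|=w(X)=r$. Conversely, the base polytope of this matroid is defined by $x(E)=r$, $x\ge0$, and $x(X)\le1$ for each class $X$. The all-ones vector lies in its $(r+1)$-st dilate and has slack one in all these inequalities. So the polytope is $(r+1)$-Gorenstein.

For the count, the lower bound follows from (3) after dividing by $(2r)!$. For the upper bound, note that $m\le2r$. This follows from $n\le\delta r$ when $\delta=2$, and from (4) when $\delta\ge3$.

The facet sets that are unions of parallel classes form a crossing family $\mathcal G'$ on the $m$ classes. It has the $\delta$-weight $X\mapsto w(X)=\delta-k_X$, all of whose values lie strictly between $0$ and $\delta$. There are $2^{O(r\log r)}$ choices for $\delta$, $m$, the class sizes and this weight. For each choice, Proposition 6(ii) allows at most $2^{r^2/4+O(r^{1.9})}$ families $\mathcal G'$.

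These data determine $M$ up to isomorphism. Indeed, every facet comes from a flat or from an inequality $x_i\ge0$. So the base polytope is defined by $x(E)=r$, $x\ge0$, and $x(A)\le(w(A)+1)/\delta$ for $A\in\mathcal G'$. ∎

## 6. Nearly Gorenstein base rings

A graded Cohen–Macaulay domain with canonical module $\omega$ is *nearly Gorenstein* if $\omega\omega^{-1}$ contains the graded maximal ideal. It is *level* if $\omega$ is generated in a single degree. Hall, Kölbl, Matsushita and Miyashita [HKMM] showed that a nearly Gorenstein polytope has a particular Minkowski decomposition, and that this condition is not sufficient in general. For base polytopes, their decomposition leads to an exact criterion.

**Theorem 13.** Let $P$ be a connected base polytope and $\mathcal G=\mathcal G(P)$. Its base ring is nearly Gorenstein if and only if $\mathcal G$ is a crossing family and
$$P=R+S,\qquad Q_{\mathcal G}=aR+(a-1)S$$
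for some integer $a\ge1$ and base polytopes $R,S$. In that case the ring is level.

*Proof.* Write $P=B(f)$, and write $f_R,f_S$ for the functions of $R,S$. Put
$$\Omega_k^{\pm}=\{x\in\mathbb Z^E:x(E)=kf(E),\ x(A)\le kf(A)\pm1\text{ for }A\in\mathcal G\}.$$
The sets $\Omega_k^-$ and $\Omega_k^+$ index the monomials of degree $k$ in $\omega$ and $\omega^{-1}$, respectively. So the equation
$$P\cap\mathbb Z^E=\Omega_a^-+\Omega_{1-a}^+\tag{5}$$
implies that the ring is nearly Gorenstein. Conversely, if the ring is nearly Gorenstein, then (5) holds for the least $a$ with $\Omega_a^-\ne\emptyset$ [HKMM, §3.1].

Assume (5) for this least $a$. Put $S=\operatorname{conv}\Omega_a^-$ and $R=\operatorname{conv}\Omega^+_{1-a}$. Then $P=R+S$, so $R$ and $S$ are base polytopes by (F3). For $A\in\mathcal G$, the defining upper bounds on $f_R(A)$ and $f_S(A)$ add up to $f(A)$. Both are therefore attained:
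$$f_S(A)=af(A)-1,\qquad f_R(A)=(1-a)f(A)+1.\tag{6}$$

A Minkowski summand of a multiple of $P$ is cut out of its hyperplane by its inequalities for $A\in\mathcal G$, because its normal fan coarsens that of $P$. So (6) gives $aR+(a-1)S=Q_{\mathcal G}$. Thus $Q_{\mathcal G}$ is a base polytope, and Lemma 5(a) shows that $\mathcal G$ is its family of facet sets and is crossing.

For the same reason, $\Omega_k^-$ is the set of lattice points of $S+(k-a)P$ for every $k\ge a$. By (F3), $\omega$ is generated in degree $a$.

Conversely, given $R$ and $S$ as in the statement, we have $aP=Q_{\mathcal G}+S$ and $Q_{\mathcal G}=(a-1)P+R$. The submodular function of $Q_{\mathcal G}$ is $0$ on $E$ and $1$ on $\mathcal G$, by Theorem 1. So the lattice points of $S$ lie in $\Omega_a^-$, and those of $R$ lie in $\Omega^+_{1-a}$. Now (F3) gives (5). ∎

By the identification in the proof of Corollary 2(b), this also covers all full-dimensional polymatroid independence polytopes. In particular, it confirms the conjecture of Hibi and Seyed Fakhari [HS] that the nearly Gorenstein ones arising from bounded powers of edge ideals are level. General nearly Gorenstein Ehrhart rings are studied in the recent preprint [HM], and I claim no priority for the levelness statement.

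## References

- [DH] E. De Negri, T. Hibi, *Gorenstein algebras of Veronese type*, J. Algebra 193 (1997), 629–639.
- [EKR] P. Erdős, D. Kleitman, B. Rothschild, *Asymptotic enumeration of $K_n$-free graphs*, Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973), vol. II, 1976, 19–27.
- [F] S. Fujishige, *Submodular Functions and Optimization*, 2nd ed., Elsevier, 2005.
- [G] H. Gabow, *Centroids, representations, and submodular flows*, J. Algorithms 18 (1995), 586–628.
- [HH1] J. Herzog, T. Hibi, *Discrete polymatroids*, J. Algebraic Combin. 16 (2002), 239–268.
- [HH2] J. Herzog, T. Hibi, *Reflexive polytopes and discrete polymatroids*, arXiv:2302.12703.
- [HKMM] T. Hall, M. Kölbl, K. Matsushita, S. Miyashita, *Nearly Gorenstein polytopes*, arXiv:2303.13084.
- [HLMMV] T. Hibi, M. Lasoń, K. Matsuda, M. Michałek, M. Vodička, *Gorenstein graphic matroids*, arXiv:1905.05418.
- [HM] T. Hibi, S. Miyashita, *Standard graded nearly Gorenstein Ehrhart rings have unimodal $h$-vectors*, arXiv:2611.31151.
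- [HS] T. Hibi, S. A. Seyed Fakhari, *Bounded powers of edge ideals: nearly Gorenstein polytopes*, arXiv:2610.24438.
- [LM] M. Lasoń, M. Michałek, *Gorenstein matroids*, Int. Math. Res. Not. 2023, no. 18, 15687–15728; arXiv:2005.08359.
- [Lu] D. Lu, *Discrete polymatroids satisfying a stronger symmetric exchange property*, arXiv:1412.4496.
- [O] J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.
- [S] A. Schrijver, *Combinatorial Optimization*, Springer, 2003, Chapters 44–49.
- [Ş] A. Ştefan, *A class of transversal polymatroids with Gorenstein base ring*, arXiv:0801.2329.
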